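\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
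\newcommand{\cZ}{\mathcal Z}
\newcommand{\sS}{\mathsf S}\newcommand{\sT}{\mathsf T}
\newcommand{\CP}{\mathrm{CP}}\newcommand{\D}{\mathrm D}
\newcommand{\vo}{\mathbin{\bar\otimes}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\title{Dilation and Realization of Quantum Supermaps\\ on Arbitrary von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum supermap turns normal completely positive maps $\cM_1\to\cN_1$ into normal completely positive maps $\cM_2\to\cN_2$. Chiribella, Toigo and Umanit\`a proved that deterministic supermaps are quantum circuits when the four von Neumann algebras are separable and $\cN_1,\cN_2$ are type I factors. We prove a dilation theorem, with uniqueness, that puts no condition on any of the four algebras. The circuit form does not always survive, and we list exactly the quadruples for which it does. In particular, it holds for all $\cM_1,\cM_2$ if and only if $\cN_1$ is atomic. If the memory is only required to commute with the system, the corresponding condition is that $\cN_1$ be of type I or $\cN_2$ be atomic. For approximation by circuits with finite dimensional memory, it is that $\cN_1$ and $\cN_2$ be injective. The Radon--Nikodym theorem for supermaps and the dilation of superinstruments also extend to all algebras.
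\end{abstract}

\section{Introduction}

\emph{Quantum supermaps} \cite{CDP} describe what can be done with a single use of an unknown quantum device. In the Heisenberg picture a device is a normal completely positive map $\cE:\cM\to\cN$. The von Neumann algebra $\cN$ describes the system that enters the device, and $\cM$ describes the one that leaves it. A supermap acts linearly and completely positively on such maps, and it is \emph{deterministic} if it takes channels to channels.

We first recall what is known. Chiribella, D'Ariano and Perinotti \cite{CDP} showed that, for full matrix algebras, a deterministic supermap $\sS$ from maps $\cM_1\to\cN_1$ to maps $\cM_2\to\cN_2$ is a \emph{circuit}:
\begin{equation}\label{eq:circuit}
\sS(\cE)=\cA\,(\cE\otimes\cI_\cQ)\,\cF .
\end{equation}
Here $\cQ$ is a von Neumann algebra, and $\cF:\cM_2\to\cM_1\vo\cQ$ and $\cA:\cN_1\vo\cQ\to\cN_2$ are channels. In the Schr\"odinger picture one proceeds as follows:
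\begin{enumerate}
\item split the incoming system, by $\cA_*$, into a probe and a memory $\cQ$;
\item send the probe through the device;
\item process the result together with the memory, by $\cF_*$.
\end{enumerate}
Chiribella, Toigo and Umanit\`a \cite{CTU} proved \eqref{eq:circuit} for normal supermaps when $\cM_1,\cM_2$ are separable and $\cN_i=\cL(\cK_i)$ with $\cK_i$ separable. Allen and Verdon \cite{AV} proved it for four arbitrary finite dimensional algebras; see also Jen\v cov\'a \cite{Jen}. These results leave out devices with a continuous classical input, and devices acting on the type II and type III algebras of statistical mechanics and field theory.

Our first result, Theorem \ref{thm:dil}, is a dilation theorem for \emph{all} quadruples of von Neumann algebras. The type I factor that serves as a memory in \cite{CTU} is replaced by the commutant of a representation of $\cN_1$. The spatial tensor product is replaced by the binormal tensor product $\boxtimes$ of Guichardet and Dauns \cite{Gui,Dau}. The minimal dilation is unique, and for $\cN_i=\cL(\cK_i)$ it is the dilation of \cite{CTU}.

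We then ask whether the dilation can be brought to the form \eqref{eq:circuit}. In general it cannot, and Theorem \ref{thm:circ} gives the complete list of quadruples for which it always can. We also settle two weaker forms of the question (Theorems \ref{thm:bin} and \ref{thm:app}). The first concerns \emph{binormal circuits}, in which $\boxtimes$ replaces $\vo$, and the second concerns approximation. For fixed $\cN_1,\cN_2$ the answers are these.
\begin{center}
\begin{tabular}{l|l}
For all $\cM_1,\cM_2$, every deterministic supermap is & if and only if\\ \hline
a circuit & $\cN_1$ is atomic\\
a binormal circuit & $\cN_1$ is of type I or $\cN_2$ is atomic\\
a limit of circuits with finite dimensional memory & $\cN_1$ and $\cN_2$ are injective
\end{tabular}
\end{center}

Several ingredients come from earlier work. The sesquilinear form used in the proof of Theorem \ref{thm:dil} is modelled on that of \cite{CTU}, with Kraus operators replaced by intertwiners in the spirit of \cite{Pas}. Comparing two Stinespring dilations, as in Lemma \ref{lem:comp}, is the method of Eggeling, Schlingemann and Werner \cite{ESW}. Baroni et al.\ \cite{BLJS} use Radon--Nikodym derivatives to represent sequential instruments by commuting operators. The closest precedent for Section \ref{sec:circ} is due to Okamura and Ozawa \cite{OO}. They show that ordinary instruments come from measuring processes on atomic algebras, do so approximately on injective algebras, and need not do so exactly in general. The obstruction in Theorem \ref{thm:circ} ultimately rests on the singularity of the diagonal measure, which Wiersma \cite{Wie} used to characterize atomic algebras by their tensor products.

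Section \ref{sec:prel} fixes the notation and collects the operator algebraic tools. Supermaps and circuits are defined in Section \ref{sec:super}. The dilation theorem is proved in Section \ref{sec:dil}, and the three realization theorems in Section \ref{sec:circ}. Section \ref{sec:RN} treats Radon--Nikodym derivatives and superinstruments.

\section{Preliminaries and notations}\label{sec:prel}

Hilbert spaces may have any dimension, and scalar products are linear in the second variable. Von Neumann algebras are nonzero. Representations and von Neumann subalgebras are unital, and representations are normal. We write $\cL(\cH)$ for the bounded operators on $\cH$, $\cI$ for an identity map, and $\cM\vee\cN$ for the von Neumann algebra generated by $\cM$ and $\cN$. Our general reference is \cite{Tak}.

The cone of normal completely positive (CP) maps $\cM\to\cN$ is $\CP(\cM,\cN)$. Its linear span is $\D(\cM,\cN)$, and its unital elements, the \emph{channels}, form $\CP_1(\cM,\cN)$. The cone defines an order $\preceq$. Limits of maps are pointwise weak* limits, and $\cE_\lambda\Uparrow\cE$ means that the net $\cE_\lambda$ of CP maps is $\preceq$-increasing with limit $\cE$.

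A surjective normal $*$-homomorphism identifies its range with a direct summand of its domain. It therefore has a right inverse that is a normal, possibly nonunital, $*$-homomorphism. Using a normal state on the remaining summand, we also get a right inverse that is a channel. In particular, channels into the range can be \emph{lifted}.

An algebra is \emph{atomic} if it is a direct sum of type I factors, and \emph{diffuse} if it has no minimal projections. Every algebra is the direct sum of an atomic part and a diffuse part, either of which may be absent. We abbreviate $L^\infty[0,1]$ to $L^\infty$ and denote the hyperfinite II$_1$ factor by $\mathfrak R$. We use the following known results.
\begin{itemize}
\item[(F1)] \emph{Commutant lifting} \cite[Theorem 1.3.1]{Arv}. Let $\cE=x^*\alpha(\cdot)x$ be the minimal Stinespring dilation of $\cE\in\CP(\cM,\cL(\cK))$. Let $\rho$ be a representation on $\cK$ that commutes with $\cE(\cM)$. Then there is a unique representation $\beta$ commuting with $\alpha$ such that $\beta(\cdot)x=x\rho(\cdot)$.
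\item[(F2)] \emph{Injectivity} \cite{Con,EL,BO,Tak}. For $\cN\subset\cL(\cK)$ the following are equivalent: $\cN$ is injective; $\cI_\cN$ is a limit of compositions of channels $\cN\to M_k(\C)\to\cN$; the product map on the algebraic tensor product of $\cN$ and $\cN'$ is continuous for the minimal norm. Injectivity passes to commutants, corners, normal quotients and ranges of conditional expectations. An injective algebra with separable predual is generated by an increasing sequence of finite dimensional subalgebras.
\item[(F3)] \emph{Commutation theorem over the centre} \cite{SZ}. Let $\cR\subset\cL(\cH)$ be of type I with centre $\cZ$. If $\cZ\subset\cP_1\subset\cR'$ and $\cZ\subset\cP_2\subset\cR$ are von Neumann algebras, then
$(\cP_1\vee\cP_2)'=(\cP_1'\cap\cR')\vee(\cP_2'\cap\cR)$.
\item[(F4)] If $\cM$ is not of type I, some corner of $\cM$ contains a copy of $\mathfrak R$ that is the range of a normal conditional expectation. This follows from \cite[Theorem 11.1]{HS}; see also \cite[Section 3]{PX}.
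\end{itemize}

\subsection{The binormal tensor product}

The von Neumann algebra $\cM\boxtimes\cR$ is the weak* closure of the algebraic tensor product, and is characterized by the following property. Both factors are normally embedded, and any two commuting representations of $\cM$ and $\cR$ extend to a representation of $\cM\boxtimes\cR$ \cite{Gui,Dau,Wie}. There is a canonical normal surjection
$$\kappa:\cM\boxtimes\cR\to\cM\vo\cR ,$$
which is an isomorphism if $\cM$ or $\cR$ is atomic \cite{Wie}.

\begin{lemma}\label{lem:prod}
Suppose $\cE\in\CP(\cM,\cL(\cU))$ and $\cG\in\CP(\cR,\cL(\cU))$ have commuting ranges. There is a unique normal CP map $\cE\cdot\cG$ on $\cM\boxtimes\cR$ with $(\cE\cdot\cG)(A\otimes B)=\cE(A)\cG(B)$. If $\cG$ is a representation, then $\cE\cdot\cG=x^*\gamma(\cdot)x$, where $\gamma$ is a representation of $\cM\boxtimes\cR$ and $\gamma(I\otimes B)x=x\cG(B)$ for all $B\in\cR$.
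\end{lemma}
\begin{proof}
Uniqueness follows from density. If $\cG$ is a representation, apply (F1) and let $\gamma$ extend the commuting pair $\alpha,\beta$. In general put $\cP=\cE(\cM)'$. The special case gives $\cE\cdot\cI_\cP$ on $\cM\boxtimes\cP$. With the factors exchanged, it also gives a normal CP map $\cM\boxtimes\cR\to\cM\boxtimes\cP$ sending $A\otimes B$ to $A\otimes\cG(B)$. Compose the two.
\end{proof}

In particular, normal CP maps have a tensor product $\cE\boxtimes\cG$. By uniqueness, this product and the product $\cE\cdot\cG$ extend bilinearly to linear spans.

\subsection{Retracts}

We call $\cM^0$ a \emph{retract} of $\cM$ if there are channels $\iota:\cM^0\to\cM$ and $\epsilon:\cM\to\cM^0$ with $\epsilon\iota=\cI$. This relation is transitive.

\begin{lemma}\label{lem:retr}
A von Neumann algebra $\cM$ has the following retracts:
\begin{enumerate}
\item $\C$ always, $\C^2$ if $\cM\ne\C$, $\ell^\infty$ if $\dim\cM=\infty$, and $M_2(\C)$ if $\cM$ is noncommutative;
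\item $\mathfrak R$ if $\cM$ is not of type I;
\item $L^\infty$ if $\cM$ is not atomic, and $M_2(L^\infty)$ if the diffuse part of $\cM$ is noncommutative.
\end{enumerate}
\end{lemma}
\begin{proof}
The range of a normal conditional expectation is a retract. So is a corner $p\cM p$: take $\epsilon(A)=pAp$ and $\iota(A)=A+\omega(A)(I-p)$, with $\omega$ a normal state of the corner.

A partition of $I$ into nonzero projections, together with normal states supported under them, gives the commutative retracts in (1). A noncommutative algebra has two orthogonal equivalent nonzero projections. Hence it has a corner $M_2(\C)\otimes\cP$, where $\cP$ is again a corner, and this completes (1). Item (2) follows from (F4).

A nonatomic algebra either has $\mathfrak R$ as a retract, or is of type I and has a diffuse commutative $\sigma$-finite corner. In both cases we obtain a diffuse algebra with a faithful normal tracial state. Such an algebra contains $L^\infty$ as the range of a normal conditional expectation. For the last claim, choose the corner $M_2(\C)\otimes\cP$ inside the diffuse part, and apply what was just proved to $\cP$.
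\end{proof}

\subsection{Increasing nets of subalgebras}

This subsection is used only for Theorem \ref{thm:app}. In the presence of a faithful normal state, the next lemma is contained in the martingale theorem of Hiai and Tsukada \cite{HT}. We give a proof because binormal tensor products need not have such a state.

\begin{lemma}\label{lem:mart}
Let $\cW$ be generated by an increasing net of von Neumann subalgebras $\cW_\lambda$. Then $\cI_\cW$ lies in the closure of $\bigcup_\lambda\CP_1(\cW,\cW_\lambda)$.
\end{lemma}
\begin{proof}
Given finitely many normal functionals $\psi$, there is a normal state $\varphi$ whose support $p$ satisfies $\psi=\psi(p\,\cdot\,p)$ for each of them. It therefore suffices to fix $\varphi$ and find $\Psi_\lambda\in\CP_1(\cW,\cW_\lambda)$ with $p\Psi_\lambda(x)p\to pxp$ for all $x\in\cW$.

Let $\xi$ and $\Delta$ be the GNS vector and the modular operator of $\varphi$ on $p\cW p$. Set
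$$s(y,x)=\scal{pyp\,\xi}{\Delta^{1/2}pxp\,\xi},\qquad |x|=s(x,x)^{1/2}.$$
Each $s(y,\cdot)$ is normal, $|x|=0$ if and only if $pxp=0$, and $|x|^2\le\|x\|\,\varphi(x^*x)^{1/2}$. We have the variational formula (compare \cite{PW})
\begin{equation}\label{eq:var}
|y|^2=\frac1\pi\int_0^\infty k(t)\,t^{-3/2}\,dt,\qquad
k(t)=\inf_{z\in\cW}\big\{t\,\varphi((y-z)^*(y-z))+\varphi(zz^*)\big\}.
\end{equation}
Indeed, replacing $z$ by $pzp+(I-p)y$ increases neither term, so the infimum may be computed for $pyp$ in $p\cW p$. There $\varphi(zz^*)=\|\Delta^{1/2}z\xi\|^2$, and $p\cW p\,\xi$ is a core for $\Delta^{1/2}$. Thus $k(t)=\scal{pyp\,\xi}{t\Delta(t+\Delta)^{-1}pyp\,\xi}$, and integration gives \eqref{eq:var}.

Define $p_\lambda,s_\lambda,|\cdot|_\lambda,k_\lambda$ in the same way from $\varphi|_{\cW_\lambda}$. For $y\in\bigcup_\lambda\cW_\lambda$, Kaplansky's density theorem gives $k_\lambda(t)\downarrow k(t)$. These functions are concave, hence continuous on $(0,\infty)$, and are bounded by $\|y\|^2\min(t,1)$. By Dini's theorem,
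\begin{equation}\label{eq:down}
|y|_\lambda\downarrow|y| .
\end{equation}

Since $p\le p_\lambda$, the map $y\mapsto pyp$ is a state preserving channel from $p_\lambda\cW_\lambda p_\lambda$ to $p\cW p$, and both states are faithful. By \cite{AC} it has a dual channel, namely its adjoint for the forms $s_\lambda$ and $s$. Apply this dual to $pxp$ and add $\varphi(x)(I-p_\lambda)$. This defines $\Psi_\lambda\in\CP_1(\cW,\cW_\lambda)$ with
$$s_\lambda(y,\Psi_\lambda x)=s(y,x)\qquad(y\in\cW_\lambda,\ x\in\cW).$$
Taking $y=\Psi_\lambda x$ and using \eqref{eq:down} gives $|\Psi_\lambda x|\le|\Psi_\lambda x|_\lambda\le|x|$. For $y\in\cW_\lambda$ it follows that
$$|\Psi_\lambda y-y|^2\le|\Psi_\lambda y-y|_\lambda^2\le|y|^2-2|y|^2+|y|_\lambda^2\longrightarrow0 .$$
The union of the $\cW_\lambda$ is $|\cdot|$-dense and the $\Psi_\lambda$ are $|\cdot|$-contractions. Hence $|\Psi_\lambda x-x|\to0$ for every $x$. Any weak* cluster point $w$ of the bounded net $\Psi_\lambda x-x$ then satisfies $s(\cdot,w)=0$, that is, $pwp=0$.
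\end{proof}

For $\cW=\cM\boxtimes\cR$ and a von Neumann subalgebra $\cP\subset\cR$, we put
$$\cW_\cP=(\cM\otimes I)\vee(I\otimes\cP)\subset\cW .$$
If $\cP$ is finite dimensional, this is the ordinary tensor product $\cM\otimes\cP$.

\begin{lemma}\label{lem:afd}
If $\cR$ is injective, then $\cI_\cW$ is a limit of channels $\cW\to\cW_\cP$ with $\cP\subset\cR$ finite dimensional.
\end{lemma}
\begin{proof}
Call $\cP\subset\cR$ \emph{good} if the identity of $\cW_\cP$ is a limit of channels $\cW_\cP\to\cW_{\cP_0}$ with $\cP_0\subset\cP$ finite dimensional. By Lemma \ref{lem:mart} and an iterated limit, an algebra generated by an increasing net of good subalgebras is good. Finite dimensional subalgebras are good, so by (F2) injective subalgebras with separable predual are good.

Next let $\cP$ be injective with a faithful normal state. It is the directed union of its countably generated subalgebras that are invariant under the modular group. These have separable predual, and they are injective because Takesaki's theorem gives conditional expectations onto them. So $\cP$ is good. Finally, $\cR$ is generated by the increasing net $p\cR p+\C(I-p)$, where $p$ runs over the $\sigma$-finite projections.
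\end{proof}

\section{Quantum supermaps}\label{sec:super}

A matrix $[\cE_{ij}]$ with entries in $\D(\cM,\cN)$ is \emph{positive} if $A\mapsto[\cE_{ij}(A)]$ belongs to $\CP(\cM,M_n(\cN))$.

\begin{definition}
A linear map $\sS:\D(\cM_1,\cN_1)\to\D(\cM_2,\cN_2)$ is \emph{completely positive} if $[\sS(\cE_{ij})]$ is positive whenever $[\cE_{ij}]$ is. It is \emph{normal} if $\cE_\lambda\Uparrow\cE$ implies $\sS(\cE_\lambda)\Uparrow\sS(\cE)$. If it has both properties, it is a \emph{supermap of type} $(\cM_1,\cN_1;\cM_2,\cN_2)$. A supermap is \emph{deterministic} if it maps channels to channels.
\end{definition}

\begin{remark}
These are the axioms of \cite{CTU}. There, complete positivity is stated in terms of maps $\tilde\cE:M_n(\cM_1)\to M_n(\cN_1)$. The two forms agree: by Choi's criterion, $\tilde\cE$ is CP exactly when $A\mapsto[\tilde\cE(e_{kl}\otimes A)]_{kl}$ is CP, and a CP map $\cM_1\to M_n(\cN_1)$ can be precomposed with $[A_{kl}]\mapsto A_{11}$.

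The domain used in \cite{CTU} is the space of weak*-continuous completely bounded maps, which equals $\D(\cM_1,\cN_1)$ when $\cN_1=\cL(\cK_1)$. In general it can be larger, but the axioms impose nothing outside $\D(\cM_1,\cN_1)$. Finally, \cite{CTU} uses sequences instead of nets. By the proof of the next lemma, this makes no difference for deterministic supermaps when $\cN_1$ is $\sigma$-finite.
\end{remark}

\begin{lemma}\label{lem:marg}
Let $\sS$ be linear and completely positive, and suppose it maps channels to channels. There is a unique unital CP map $\Phi:\cN_1\to\cN_2$, the \emph{marginal} of $\sS$, such that
\begin{equation}\label{eq:marg}
[\sS(\cE)](I)=\Phi(\cE(I))\qquad\forall\,\cE\in\D(\cM_1,\cN_1).
\end{equation}
Moreover, $\sS$ is normal if and only if $\Phi$ is.
\end{lemma}
\begin{proof}
Fix a normal state $\omega$ of $\cM_1$. We are forced to set $\Phi(B)=[\sS(\omega(\cdot)B)](I)$, and this map is unital and CP. If $\cE$ is CP and $B=\cE(I)\le I$, then $\cE+\omega(\cdot)(I-B)$ is a channel. Hence $[\sS(\cE)](I)+\Phi(I-B)=I$, which is \eqref{eq:marg}. The general case follows by linearity.

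Since $B_\lambda\uparrow B$ implies $\omega(\cdot)B_\lambda\Uparrow\omega(\cdot)B$, normality of $\sS$ implies that of $\Phi$. Conversely, if $\Phi$ is normal and $\cE_\lambda\Uparrow\cE$, then for $A\ge0$
$$0\le[\sS(\cE-\cE_\lambda)](A)\le\|A\|\,\Phi(\cE(I)-\cE_\lambda(I))\longrightarrow0 .\qedhere$$
\end{proof}

\begin{definition}
A map $\sS$ is a \emph{circuit} with memory $\cQ$ if \eqref{eq:circuit} holds for some $\cF\in\CP_1(\cM_2,\cM_1\vo\cQ)$ and $\cA\in\CP_1(\cN_1\vo\cQ,\cN_2)$. It is a \emph{binormal circuit} if the same holds with $\boxtimes$ in place of the spatial tensor product throughout.
\end{definition}

Circuits of both kinds are deterministic supermaps, by Lemmas \ref{lem:prod} and \ref{lem:marg}. We have $\kappa(\cE\boxtimes\cI)=(\cE\otimes\cI)\kappa$, and channels lift along $\kappa$. Hence \emph{the circuits are exactly the binormal circuits in which $\cA$ can be chosen to factor through $\kappa$}.

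\begin{lemma}\label{lem:red}
Suppose that every deterministic supermap of a given type is a circuit (respectively, a binormal circuit). Then the same holds after each of the four algebras is replaced by a retract.
\end{lemma}
\begin{proof}
Write $\iota,\epsilon$ for the retraction channels of all four algebras. If $\sS^0$ is a deterministic supermap of the retracted type, then $\sS(\cE)=\iota\,\sS^0(\epsilon\cE\iota)\,\epsilon$ is one of the original type, and $\sS^0(\cE)=\epsilon\,\sS(\iota\cE\epsilon)\,\iota$. So if $(\cA,\cF)$ realizes $\sS$, the pair $\big(\epsilon\cA(\iota\otimes\cI),\,(\epsilon\otimes\cI)\cF\iota\big)$ realizes $\sS^0$. The same computation works for $\boxtimes$.
\end{proof}

\section{Dilation of deterministic supermaps}\label{sec:dil}

Let $\pi$ be a representation of $\cN_1$ on $\cU$ and let $\cR=\pi(\cN_1)'$. By Lemma \ref{lem:prod}, each $\cE\in\D(\cM_1,\cN_1)$ has a unique weak*-continuous \emph{amplification}
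$$\widehat\cE:\cM_1\boxtimes\cR\to\cL(\cU),\qquad\widehat\cE(B\otimes R)=\pi(\cE(B))\,R .$$

\begin{theorem}[Dilation of deterministic supermaps]\label{thm:dil}
Let $\cM_1,\cN_1,\cM_2$ and $\cN_2\subset\cL(\cK)$ be arbitrary von Neumann algebras. A map $\sS$ on $\D(\cM_1,\cN_1)$ is a deterministic supermap of type $(\cM_1,\cN_1;\cM_2,\cN_2)$ if and only if there exist
\begin{itemize}
\item[-] commuting representations $\pi$ of $\cN_1$ and $\rho$ of $\cN_2'$ on a Hilbert space $\cU$,
\item[-] an isometry $V:\cK\to\cU$ with $\rho(C)V=VC$ for all $C\in\cN_2'$,
\item[-] a channel $\cF:\cM_2\to\cM_1\boxtimes\cR$, where $\cR=\pi(\cN_1)'$, whose range commutes with $I\otimes\rho(\cN_2')$,
\end{itemize}
such that
\begin{equation}\label{eq:dil}
[\sS(\cE)](A)=V^*\,\widehat\cE(\cF(A))\,V\qquad\forall\,\cE\in\D(\cM_1,\cN_1),\ \forall A\in\cM_2 .
\end{equation}
The dilation $(\pi,\rho,V,\cF)$ can be chosen \emph{minimal}, meaning that $\pi(\cN_1)V\cK$ is total in $\cU$. A minimal dilation is unique up to unitary equivalence.
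\end{theorem}

\begin{example}
Let $\cN_1=\cL(\cK_1)$ and $\cN_2=\cL(\cK)$. Then $\cU=\cK_1\otimes\cV$, $\cR\cong\cL(\cV)$ and $\rho$ is trivial. Also $\cM_1\boxtimes\cR=\cM_1\vo\cL(\cV)$ and $\widehat\cE=\cE\otimes\cI$. This is the dilation theorem of \cite{CTU}. In the minimal dilation $\cV$ is separable if $\cK_1$ and $\cK$ are.
\end{example}

We prove the theorem through a proposition that also yields the results of Section \ref{sec:RN}. Let $\sS$ be a deterministic supermap, and let $\Phi=V^*\pi(\cdot)V$ be the minimal Stinespring dilation of its marginal. The representation $\pi$ is normal by Lemma \ref{lem:marg}. Let $\rho$ be the lifting of $\cN_2'$ given by (F1), and put $\cW=\cM_1\boxtimes\cR$.

\begin{proposition}\label{prop:main}
Let $\sT:\D(\cM_1,\cN_1)\to\D(\cM_2,\cN_2)$ be linear, with $\sT$ and $\sS-\sT$ completely positive. There is a unique map $\cG:\cM_2\to\cW$ such that
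\begin{equation}\label{eq:RN}
[\sT(\cE)](A)=V^*\,\widehat\cE(\cG(A))\,V\qquad\forall\,\cE,\ \forall A .
\end{equation}
This map is normal and CP, and its range commutes with $I\otimes\rho(\cN_2')$. It is unital if $\sT=\sS$.
\end{proposition}
\begin{proof}
\emph{Step 1: intertwiners.} For each $\cE\in\CP(\cM_1,\cN_1)$, Lemma \ref{lem:prod} gives a representation of $\cW$ that dilates $\widehat\cE$. Let $\cW$ act on the direct sum $\cH$ of all these representations and a faithful one. Define
$$X=\{x\in\cL(\cU,\cH)\mid (I\otimes R)\,x=xR\ \ \forall R\in\cR\}.$$
Thus, for each CP map $\cE$, there is $x\in X$ with $\widehat\cE=x^*(\cdot)x$.

The representation of $\cR$ on $\cH$ is contained in a multiple of its identity representation on $\cU$. Hence $X\cU$ is total in $\cH$. Since $X\pi(\cN_1)\subset X$, minimality shows that
\begin{equation}\label{eq:total}
\{xVv\mid x\in X,\ v\in\cK\}\ \text{is total in }\cH .
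\end{equation}

Let $z$ be the central projection of $\cN_1$ with $\ker\pi=(I-z)\cN_1$. For $x,y\in X$ and $B\in\cM_1$, the operator $x^*(B\otimes I)y$ lies in $\cR'=\pi(\cN_1)$. We can therefore define $\cE_{x,y}:\cM_1\to z\cN_1$ by
$$\pi(\cE_{x,y}(B))=x^*(B\otimes I)y .$$
By polarization $\cE_{x,y}\in\D(\cM_1,\cN_1)$, and every matrix $[\cE_{x_i,x_j}]$ is positive. Checking on elementary tensors gives $\widehat\cE_{x,y}=x^*(\cdot)y$ on $\cW$. Consequently, \eqref{eq:RN} forces
\begin{equation}\label{eq:form}
\scal{xVv}{\cG(A)\,yVw}=\scal{v}{[\sT(\cE_{x,y})](A)\,w},
\end{equation}
and uniqueness follows from \eqref{eq:total}.

\emph{Step 2: construction of $\cG$.} The right side of \eqref{eq:form} defines a sesquilinear form $q_A$ on the algebraic tensor product of $X$ and $\cK$. Let $\phi=\sum_ix_i\otimes v_i$. The maps $[\sT(\cE_{x_i,x_j})]$ and $[(\sS-\sT)(\cE_{x_i,x_j})]$ are CP. So for $A\ge0$, using \eqref{eq:marg},
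\begin{align*}
0\le q_A(\phi,\phi)&\le\|A\|\sum_{i,j}\scal{v_i}{[\sS(\cE_{x_i,x_j})](I)\,v_j}\\
&=\|A\|\sum_{i,j}\scal{v_i}{V^*x_i^*x_jVv_j}=\|A\|\,\Big\|\sum_ix_iVv_i\Big\|^2 .
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:total}, Eq.~\eqref{eq:form} defines a bounded positive linear map $\cG:\cM_2\to\cL(\cH)$. The same computation gives $\cG(I)=I$ when $\sT=\sS$. The matrix elements \eqref{eq:form} are normal in $A$, so $\cG$ is normal.

Any finitely many tensors $\phi_k$ can be written with a common family $x_i$. The inequality $\sum_{k,l}q_{A_k^*A_l}(\phi_k,\phi_l)\ge0$ is then an instance of the complete positivity of the map $[\sT(\cE_{x_i,x_j})]$. Hence $\cG$ is CP.

\emph{Step 3: the range of $\cG$.} If $T\in\cW'$, then $TX\subset X$ and $\cE_{x,Ty}=\cE_{T^*x,y}$. By \eqref{eq:form}, $\cG(A)$ commutes with $T$. Thus $\cG(A)\in\cW''=\cW$.

If $C\in\cN_2'$, then $(I\otimes\rho(C))\,yVw=yVCw$, and $C$ commutes with $[\sT(\cE_{x,y})](A)\in\cN_2$. By \eqref{eq:form} again, $\cG(A)$ commutes with $I\otimes\rho(C)$.

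\emph{Step 4: proof of \eqref{eq:RN}.} By linearity we may take $\cE$ to be CP. Choose $x\in X$ with $\widehat\cE=x^*(\cdot)x$, so that $\cE_{x,x}=z\cE$. Then \eqref{eq:form} gives $V^*\widehat\cE(\cG(A))V=[\sT(z\cE)](A)$. Finally, the CP map $\sT((I-z)\cE)$ vanishes, because its value at $I$ is at most $\Phi((I-z)\cE(I))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dil}]
Proposition \ref{prop:main} with $\sT=\sS$ produces a minimal dilation. In any dilation, taking $A=I$ shows that $V^*\pi(\cdot)V$ is the marginal. So in a minimal one, $(\pi,V)$ is determined up to unitary equivalence. It determines $\rho$ by (F1), and $\cF$ by Proposition \ref{prop:main}.

Conversely, define $\sS$ by \eqref{eq:dil}. Each $\widehat\cE$ is an $\cR$-bimodule map, so $\widehat\cE(\cF(A))$ commutes with $\rho(\cN_2')$. Hence $[\sS(\cE)](A)\in\cN_2''=\cN_2$. If $[\cE_{ij}]$ is positive, then so is $[\widehat\cE_{ij}]$, by Lemma \ref{lem:prod} applied on $\C^n\otimes\cU$. Thus $\sS$ is completely positive. It maps channels to channels and has the normal marginal $V^*\pi(\cdot)V$, so it is normal by Lemma \ref{lem:marg}.
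\end{proof}

\section{Realization of supermaps by circuits}\label{sec:circ}

We now determine when the dilation can be turned into a circuit. The three theorems are stated first and proved in the subsections that follow.

\begin{theorem}[Circuits]\label{thm:circ}
Every deterministic supermap of type $(\cM_1,\cN_1;\cM_2,\cN_2)$ is a circuit if and only if at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $\cN_1$ is atomic;
\item[\rm(b)] $\cM_2=\C$;
\item[\rm(c)] $\cM_2$ is atomic and $\cM_1=\C$;
\item[\rm(d)] $\cM_2$ is atomic, $\cM_1=\C^n$ for some finite $n$, and both $\cN_2$ and the diffuse part of $\cN_1$ are commutative.
\end{itemize}
\end{theorem}

\begin{theorem}[Binormal circuits]\label{thm:bin}
Fix $\cN_1$ and $\cN_2$. Every deterministic supermap, for all $\cM_1$ and $\cM_2$, is a binormal circuit if and only if $\cN_1$ is of type I or $\cN_2$ is atomic.
\end{theorem}

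We write $\sS_i\to\sS$ if $[\sS_i(\cE)](A)\to[\sS(\cE)](A)$ in the weak* topology for all $\cE$ and $A$.

\begin{theorem}[Approximation]\label{thm:app}
Fix $\cN_1$ and $\cN_2$. Every deterministic supermap, for all $\cM_1$ and $\cM_2$, is a limit of a net of circuits with finite dimensional memory if and only if $\cN_1$ and $\cN_2$ are injective.
\end{theorem}

\begin{remark}
The proof shows that injectivity of $\cN_1$ remains necessary if arbitrary memories are allowed in Theorem \ref{thm:app}. We do not determine whether injectivity of $\cN_2$ can be dropped in that variant.
\end{remark}

Given $\sS$ with minimal dilation $(\pi,\rho,V,\cF)$, we write
$$\cW=\cM_1\boxtimes\cR,\qquad\cC=\rho(\cN_2'),\qquad\cQ_0=\cR\cap\cC' .$$
The next lemma describes all binormal circuits of $\sS$.

\begin{lemma}\label{lem:comp}
Channels $\cA:\cN_1\boxtimes\cQ\to\cN_2$ and $\cF':\cM_2\to\cM_1\boxtimes\cQ$ form a binormal circuit for $\sS$ if and only if there is a channel $\Theta:\cQ\to\cQ_0$ with
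\begin{equation}\label{eq:comp}
\cA=V^*(\pi\cdot\Theta)(\cdot)V,\qquad\cF=(\cI\boxtimes\Theta)\,\cF' ,
\end{equation}
where $\cI\boxtimes\Theta$ is regarded as a map into $\cW$. In particular, $\sS$ is a binormal circuit if and only if $\cF(\cM_2)\subset\cW_{\cQ_0}$.
\end{lemma}
\begin{proof}
For any channel $\Theta:\cQ\to\cQ_0$, the first formula in \eqref{eq:comp} defines a channel with values in $\cN_2$. Checking on elementary tensors gives
\begin{equation}\label{eq:comp2}
\cA\,(\cE\boxtimes\cI)=V^*\,\widehat\cE\big((\cI\boxtimes\Theta)(\cdot)\big)\,V .
\end{equation}
So \eqref{eq:comp} is sufficient.

Conversely, let $(\cA,\cF')$ realize $\sS$, so that $\cA(B\otimes I)=\Phi(B)$. Take a normal Stinespring dilation $\cA=Y^*\sigma(\cdot)Y$. The formula $U\pi(B)Vv=\sigma(B\otimes I)Yv$ defines an isometry $U$ on $\cU$ that intertwines the two representations of $\cN_1$. Put $\Theta(Q)=U^*\sigma(I\otimes Q)U$. This is a channel into $\cR$, and
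$$\scal{\pi(B_1)Vv}{\Theta(Q)\,\pi(B_2)Vw}=\scal{v}{\cA(B_1^*B_2\otimes Q)\,w}.$$
This proves the first formula in \eqref{eq:comp}. Since $\cA$ has values in $\cN_2$, it also shows that $\Theta(Q)$ commutes with $\cC$. The second formula follows from \eqref{eq:comp2} and the uniqueness in Proposition \ref{prop:main}.

For the last claim, note that $\cI\boxtimes\Theta$ has range in $\cW_{\cQ_0}$. In the other direction, take $\cQ=\cQ_0$ and $\Theta=\cI$, and lift $\cF$ along the surjection $\cM_1\boxtimes\cQ_0\to\cW_{\cQ_0}$.
\end{proof}

\subsection{Binormal circuits}

\begin{proof}[Proof of Theorem \ref{thm:bin}]
Represent $\cW$ faithfully, and identify $\cM_1$ and $\cR$ with their copies in it. We know that $\cF(\cM_2)\subset\cW\cap\cC'$. By Lemma \ref{lem:comp}, sufficiency follows once we show that $\cW\cap\cC'\subset\cW_{\cQ_0}$.

Suppose $\cN_1$ is of type I. Then so is $\cR$. Its centre $\cZ$ is central in $\cW$ and is contained in $\cQ_0$. Applying (F3) with $\cP_1=\cW'$ and $\cP_2=\cC\vee\cZ$ gives
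$$\cW\cap\cC'=(\cW\cap\cR')\vee\cQ_0 .$$
Each homogeneous summand of $\cR$ is generated by its centre and a type I factor $\cP$. The corresponding summand of $\cW$ is the spatial tensor product of $\cP$ with the corresponding summand of $\cM_1\vee\cZ$. Hence $\cW\cap\cR'=\cM_1\vee\cZ$, and so $\cW\cap\cC'=\cW_{\cQ_0}$.

Suppose instead that $\cN_2$ is atomic. Represent it so that $\cN_2'$ is its centre. Then $\cC$ is generated by orthogonal projections $f_j\in\cR$ with sum $I$, and $\cW\cap\cC'=\bigoplus_jf_j\cW f_j$. The corner $f_j\cW f_j$ is the weak* closed span of $\cM_1\otimes f_j\cR f_j$, and $f_j\cR f_j\subset\cQ_0$. This gives the inclusion.

For necessity, let $\cN_1$ be not of type I and let $\cN_2$ be nonatomic. By Lemmas \ref{lem:retr} and \ref{lem:red}, it is enough to find a deterministic supermap of type $(\mathfrak R,\mathfrak R;\C^2,L^\infty)$ that is not a binormal circuit.

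Realize $\mathfrak R$ as the algebra generated by unitaries $u,v$ with $uv=e^{2\pi i\theta}vu$ and $\theta$ irrational. The elements $u^mv^n$ form an orthonormal basis of $\cU=L^2(\mathfrak R)$. Take $\cN_2=\{u^2\}''\cong L^\infty$, acting on $\cK=L^2(\cN_2)$, and let $V:\cK\to\cU$ be the inclusion. Let $\pi$ be left multiplication. Then $\cR$ consists of the right multiplications by $\mathfrak R$. The commutant of $\cN_2$ on $\cK$ consists of the right multiplications by $\cN_2$, and we let $\rho$ extend these to $\cU$ in the obvious way.

Conjugation by $u^2$ multiplies $u^mv^n$ by $e^{4\pi in\theta}$, so $\{u^2\}'\cap\mathfrak R=\{u\}''$. Therefore $\cQ_0$ is the commutative algebra generated by right multiplication by $u$.

Since $\mathfrak R$ is a factor, the representation $\pi\cdot\cI$ maps $\cW=\mathfrak R\boxtimes\cR$ onto $\cL(\cU)$. It thus identifies $\cL(\cU)$ with a direct summand of $\cW$. Let $e\in\cW$ be equal to $VV^*$ in this summand and to $0$ elsewhere. It commutes with $I\otimes\cC$. Hence $\cF(a,b)=ae+b(I-e)$ completes a minimal dilation, which defines a deterministic supermap by Theorem \ref{thm:dil}.

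As $\cQ_0$ is commutative, every element of $\cW_{\cQ_0}$ commutes with $I\otimes\cQ_0$. But $VV^*$ fixes the vector $1$ and annihilates the vector $u$, so it does not commute with right multiplication by $u$. Thus $e\notin\cW_{\cQ_0}$, and Lemma \ref{lem:comp} finishes the proof.
\end{proof}

\subsection{Circuits}

\begin{proof}[Proof of Theorem \ref{thm:circ}, sufficiency]
In case (a), $\sS$ is a binormal circuit by Theorem \ref{thm:bin}. Since $\cN_1\boxtimes\cQ=\cN_1\vo\cQ$, it is a circuit. In case (b), Eq.~\eqref{eq:marg} gives a circuit with $\cQ=\C$ and $\cA=\Phi$.

In cases (c) and (d) we have $\cM_1=\C^n$, so $\cF=(\cF_1,\dots,\cF_n)$ with $\cF_i\in\CP_1(\cM_2,\cQ_0)$. In case (c), apply Lemma \ref{lem:comp} with $\cQ=\cM_2$, $\Theta=\cF_1$ and $\cF'=\cI$. The memory is atomic, so we obtain a circuit.

In case (d), write $\cN_1=\cN_a\oplus\cN_c$ with $\cN_a$ atomic and $\cN_c$ commutative. The images of the two units under $\pi$ give decompositions
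$$\cU=\cU_a\oplus\cU_c,\qquad\cQ_0=\cQ_a\oplus\cQ_c,\qquad\cF_i=\cF_i^a\oplus\cF_i^c,$$
in which a summand may be zero. Represent $\cN_2$ as a maximal abelian algebra on $\cK$. Choose projections $p_j\in\cN_2=\cN_2'$ with sum $I$, such that each $p_j\cK$ has a cyclic vector $v_j$ for $\cN_2$.

On $\cU_c$, the algebra generated by $\pi(\cN_c)$ and $\cC$ is commutative and contains the projections $\rho(p_j)$. By minimality, the component of $Vv_j$ in $\cU_c$ is cyclic for it in $\rho(p_j)\cU_c$. This algebra is therefore maximal abelian, and its commutant $\cQ_c$ is commutative.

Since $\cM_2$ is atomic, repeated use of Lemma \ref{lem:prod} now gives a normal unital CP map
$$\Theta_c:\cM_2^{\vo n}\to\cQ_c,\qquad\Theta_c(A_1\otimes\dots\otimes A_n)=\cF_1^c(A_1)\cdots\cF_n^c(A_n).$$
Put $\cQ=\cQ_a\oplus\cM_2^{\vo n}$ and $\Theta=\cI\oplus\Theta_c$. Define $\cF'=(\cF_1',\dots,\cF_n')$ by
$$\cF_i'(A)=\cF_i^a(A)\oplus(I\otimes\dots\otimes A\otimes\dots\otimes I),$$
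with $A$ in the $i$-th place. Then $\Theta\cF_i'=\cF_i$, so Lemma \ref{lem:comp} gives a binormal circuit. The map $\pi\cdot\Theta$ is supported on the two summands $\cN_a\boxtimes\cQ_a$ and $\cN_c\boxtimes\cM_2^{\vo n}$. Each of these has an atomic factor, so $\cA$ factors through $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circ}, necessity]
Suppose that (a)--(d) all fail. Then $\cN_1$ is nonatomic and $\cM_2\ne\C$. Either $\cM_2$ is nonatomic, or it is atomic and $\cM_1\neq\C$. In the second case, $\cM_1$ is infinite dimensional, or noncommutative, or equal to $\C^n$ with $n\ge2$. In the last situation, either the diffuse part of $\cN_1$ or $\cN_2$ is noncommutative.

By Lemmas \ref{lem:retr} and \ref{lem:red}, it is therefore enough to find a deterministic supermap that is not a circuit for each of the five types below. Let $t\in L^\infty$ be the coordinate function, and let
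$$P=\begin{pmatrix}t&\sqrt{t(1-t)}\\ \sqrt{t(1-t)}&1-t\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&0\end{pmatrix}$$
be projections in $M_2(L^\infty)$. We specify each supermap by its minimal dilation. When $\cM_2=\C^2$ we take $\cF(a,b)=ae+b(I-e)$, with $e\in\cM_1\vo\cR$ the projection shown.
\begin{center}
\begin{tabular}{c|l|l|l}
&$(\cM_1,\cN_1;\cM_2,\cN_2)$&$\cR$&$\cF$\\ \hline
1&$(\C,L^\infty;L^\infty,\C)$&$L^\infty$&$\cF=\cI$\\
2&$(\ell^\infty,L^\infty;\C^2,\C)$&$L^\infty$&$e=(\chi_{[0,r]})_{r\in\mathbb Q\cap[0,1]}$\\
3&$(M_2(\C),L^\infty;\C^2,\C)$&$L^\infty$&$e=P$\\
4&$(\C^2,M_2(L^\infty);\C^2,\C)$&$M_2(L^\infty)$&$e=(E,P)$\\
5&$(\C^2,L^\infty;\C^2,M_2(\C))$&$M_2(L^\infty)$&$e=(E,P)$
\end{tabular}
\end{center}
In cases 1--3, $(\pi,V)$ is the GNS representation of the Lebesgue integral. In case 4 it is the GNS representation of the tracial state $\frac12\int\mathrm{tr}$. In case 5, $\cU=L^2[0,1]\otimes\C^2$, $\pi(f)=f\otimes I$ and $Vv=1\otimes v$. In every case $\cN_2=\cL(\cK)$, so $\rho$ is trivial, and $\cM_1$ is atomic, so $\cW=\cM_1\vo\cR$.

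The five examples share the following properties.
\begin{itemize}
\item[(i)] The centre of $\cN_1$ is $L^\infty$, and $V^*\pi(f)V=(\int f)\,I$ for $f\in L^\infty$.
\item[(ii)] $\cF$ is a $*$-homomorphism.
\item[(iii)] Write elements of $\cM_1\vo\cR$ as sequences or matrices over $\cR$. The entries of the operators $\cF(p)$, for $p$ a projection of $\cM_2$, generate a von Neumann algebra containing $\pi(L^\infty)$.
\end{itemize}
Property (iii) is clear in cases 1--3. In cases 4 and 5 it follows from $EPE+(I-E)(I-P)(I-E)=tI$.

Assume that one of these supermaps is a circuit $(\cQ,\cA,\cF')$, and let $\Theta$ be given by Lemma \ref{lem:comp}. Put $\tilde\Theta=\cI\otimes\Theta$. For a projection $p\in\cM_2$, the positive contraction $F=\cF'(p)$ is mapped by $\tilde\Theta$ to the projection $\cF(p)$. The Schwarz inequality gives
$$\tilde\Theta(F)^2\le\tilde\Theta(F^2)\le\tilde\Theta(F)=\tilde\Theta(F)^2 .$$
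So $F$ belongs to the multiplicative domain of $\tilde\Theta$, an algebra that also contains $\cM_1\otimes I$. Multiplying $F$ by matrix units of $\cM_1$, we see that its entries belong to the multiplicative domain $\cQ_\Theta$ of $\Theta$.

Now $\Theta$ restricts to a normal $*$-homomorphism on the von Neumann algebra $\cQ_\Theta$, and by (iii) the image contains $\pi(L^\infty)$. Taking a right inverse, we obtain a normal $*$-homomorphism $\varsigma:L^\infty\to\cQ$ with $\Theta\varsigma(g)=\pi(g)$.

Fix a unit vector $v\in\cK$. Because $\cA$ is normal on the \emph{spatial} tensor product, the functional $\mu=\scal{v}{\cA((\cI\otimes\varsigma)(\cdot))v}$ is normal on $L^\infty\vo L^\infty=L^\infty([0,1]^2)$. By \eqref{eq:comp} and (i),
$$\mu(f\otimes g)=\int_0^1 fg .$$
Let $d_m=\sum_J\chi_J\otimes\chi_J$, where $J$ runs over the dyadic intervals of length $2^{-m}$. Then $d_m\downarrow0$, while $\mu(d_m)=1$ for every $m$. This contradicts normality.
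\end{proof}

\begin{remark}
The circuits of \cite{AV} copy classical data into the memory. Case 1 expresses the fact that no normal channel can copy a continuously distributed real number. Cases 2--5 show that the same obstruction can appear in a test with only two outcomes.
\end{remark}

\subsection{Approximation by circuits}

\begin{proof}[Proof of Theorem \ref{thm:app}]
Let $\cN_1$ and $\cN_2$ be injective, and take the minimal dilation of $\sS$. By (F2), $\cR$ is injective. Lemma \ref{lem:afd} gives channels $\Psi_i:\cW\to\cM_1\otimes\cP_i$ that converge to $\cI_\cW$, with $\cP_i\subset\cR$ finite dimensional. Define channels $\cA_i:\cN_1\otimes\cP_i\to\cL(\cK)$ by $\cA_i(B\otimes R)=V^*\pi(B)RV$. Then
$$\sS_i(\cE):=\cA_i\,(\cE\otimes\cI_{\cP_i})\,\Psi_i\cF=V^*\,\widehat\cE(\Psi_i\cF(\cdot))\,V\longrightarrow\sS(\cE),$$
since $\widehat\cE$ is weak*-continuous.

These circuits take values in $\cL(\cK)$, and we must move the values into $\cN_2$. By (F2), $\cI_{\cN_2}$ is a limit of compositions of channels $\cN_2\to M_k(\C)\to\cN_2$. The first channel in each composition extends to a channel on $\cL(\cK)$, by its Kraus form. We obtain $\Gamma_j\in\CP_1(\cL(\cK),\cN_2)$ with $\Gamma_j|_{\cN_2}\to\cI$.

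Each map $\cE\mapsto\Gamma_j\sS_i(\cE)$ is a circuit of the required type, with memory $\cP_i$. Taking the limit first in $i$ and then in $j$ shows that $\sS$ lies in the closure of the set of such circuits.

For the converse take $\cM_1=\C$, so that $\D(\cM_1,\cN_1)=\cN_1$. Represent $\cN_1$ on a Hilbert space $\cK_1$ and let $\cM_2=\cN_1'$. For a unit vector $v\in\cK_1$, the formula
$$[\sS(B)](A)=\scal{v}{BAv}\,I$$
defines a deterministic supermap. A circuit has the form $B,A\mapsto\cA(B\otimes\cF(A))$, and this is contractive for the minimal tensor norm. The same then holds for any limit of circuits. So if all these supermaps are such limits,
$$\Big|\scal{v}{\textstyle\sum_kB_kA_k\,v}\Big|\le\Big\|\sum_kB_k\otimes A_k\Big\|_{\min}$$
for every unit vector $v$. The product map is therefore continuous for the minimal norm, and $\cN_1$ is injective by (F2).

Finally, take $\cM_2=\cN_2$ and $\sS(B)=\omega(B)\,\cI_{\cN_2}$, with $\omega$ a normal state of $\cN_1$. A circuit with finite dimensional memory sends $B=I$ to a channel that factors through a finite dimensional algebra, and hence through a matrix algebra. If $\sS$ is a limit of such circuits, then $\cI_{\cN_2}$ is a limit of such channels, and $\cN_2$ is injective by (F2).
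\end{proof}

\section{Radon--Nikodym derivatives and superinstruments}\label{sec:RN}

The other two theorems of \cite{CTU} also hold for arbitrary algebras. Write $\sT\ll\sS$ if $\sS-\sT$ is a supermap. A \emph{superinstrument} on a measurable space $\Omega$ assigns a supermap $\sS_B$ to each measurable set $B$, in such a way that $\sS_\Omega$ is deterministic and $B\mapsto[\sS_B(\cE)](A)$ is weak* countably additive for all $\cE$ and $A$. An \emph{instrument} is a weak* countably additive measure with values in the normal CP maps whose total mass is a channel.

\begin{theorem}
Let $\sS$ be a deterministic supermap of any type, with minimal dilation $(\pi,\rho,V,\cF)$. Let $\cW^\rho$ be the relative commutant of $I\otimes\rho(\cN_2')$ in $\cM_1\boxtimes\cR$.
\begin{enumerate}
\item Eq.~\eqref{eq:RN} defines a bijection between the supermaps $\sT\ll\sS$ and the maps $\cG\in\CP(\cM_2,\cW^\rho)$ with $\cG\preceq\cF$.
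\item For every superinstrument with $\sS_\Omega=\sS$ there is a unique instrument $B\mapsto\cJ_B\in\CP(\cM_2,\cW^\rho)$ such that $[\sS_B(\cE)](A)=V^*\widehat\cE(\cJ_B(A))V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Apply Proposition \ref{prop:main} to $\sT$ and to $\sS-\sT$. By uniqueness, the two resulting CP maps add up to $\cF$, so $\cG\preceq\cF$. Conversely, given $\cG$, the argument at the end of Section \ref{sec:dil} shows that $\sT$ and $\sS-\sT$ are completely positive. Both are dominated by $\sS$, so the estimate in Lemma \ref{lem:marg} shows that they are normal.

(2) Since $\sS_B\ll\sS$, item (1) determines $\cJ_B$, and $\cJ_\Omega=\cF$. By \eqref{eq:form}, the matrix elements of $\cJ_B(A)$ between the vectors in \eqref{eq:total} are countably additive in $B$. As $\|\cJ_B(A)\|\le\|A\|$, weak* countable additivity follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} Accardi, L., and Cecchini, C., ``Conditional expectations in von Neumann algebras and a theorem of Takesaki'', J.~Funct.~Anal.~{\bf 45}, 245--273 (1982).
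\bibitem{AV} Allen, R., and Verdon, D., ``Supermaps between channels of any type'', arXiv:2410.01389 (2024).
\bibitem{Arv} Arveson, W.~B., ``Subalgebras of $C^*$-algebras'', Acta Math.~{\bf 123}, 141--224 (1969).
\bibitem{BLJS} Baroni, M., Leichtle, D., Jankovi\'c, S., and \v Supi\'c, I., ``Bounding the asymptotic quantum value of all multipartite compiled non-local games'', arXiv:2507.12408 (2025).
\bibitem{BO} Brown, N.~P., and Ozawa, N., {\em $C^*$-Algebras and Finite-Dimensional Approximations} (American Mathematical Society, Providence, 2008).
\bibitem{CDP} Chiribella, G., D'Ariano, G.~M., and Perinotti, P., ``Transforming quantum operations: quantum supermaps'', Europhys.~Lett.~{\bf 83}, 30004 (2008).
\bibitem{CTU} Chiribella, G., Toigo, A., and Umanit\`a, V., ``Normal completely positive maps on the space of quantum operations'', arXiv:1012.3197 (2010).
\bibitem{Con} Connes, A., ``Classification of injective factors'', Ann.~of Math.~{\bf 104}, 73--115 (1976).
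\bibitem{Dau} Dauns, J., ``Categorical $W^*$-tensor product'', Trans.~Amer.~Math.~Soc.~{\bf 166}, 439--456 (1972).
\bibitem{EL} Effros, E.~G., and Lance, E.~C., ``Tensor products of operator algebras'', Adv.~Math.~{\bf 25}, 1--34 (1977).
\bibitem{ESW} Eggeling, T., Schlingemann, D., and Werner, R.~F., ``Semicausal operations are semilocalizable'', Europhys.~Lett.~{\bf 57}, 782--788 (2002).
\bibitem{Gui} Guichardet, A., ``Sur la cat\'egorie des alg\`ebres de von Neumann'', Bull.~Sci.~Math.~{\bf 90}, 41--64 (1966).
\bibitem{HS} Haagerup, U., and St\o rmer, E., ``Equivalence of normal states on von Neumann algebras and the flow of weights'', Adv.~Math.~{\bf 83}, 180--262 (1990).
\bibitem{HT} Hiai, F., and Tsukada, M., ``Strong martingale convergence of generalized conditional expectations on von Neumann algebras'', Trans.~Amer.~Math.~Soc.~{\bf 282}, 791--798 (1984).
\bibitem{Jen} Jen\v cov\'a, A., ``Generalized channels: channels for convex subsets of the state space'', J.~Math.~Phys.~{\bf 53}, 012201 (2012).
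\bibitem{OO} Okamura, K., and Ozawa, M., ``Measurement theory in local quantum physics'', J.~Math.~Phys.~{\bf 57}, 015209 (2016).
\bibitem{Pas} Paschke, W.~L., ``Inner product modules over $B^*$-algebras'', Trans.~Amer.~Math.~Soc.~{\bf 182}, 443--468 (1973).
\bibitem{PX} Pisier, G., and Xu, Q., ``Non-commutative $L^p$-spaces'', in {\em Handbook of the Geometry of Banach Spaces, Vol.~2} (North-Holland, Amsterdam, 2003), pp.~1459--1517.
\bibitem{PW} Pusz, W., and Woronowicz, S.~L., ``Functional calculus for sesquilinear forms and the purification map'', Rep.~Math.~Phys.~{\bf 8}, 159--170 (1975).
\bibitem{SZ} Str\u atil\u a, \c S., and Zsid\'o, L., ``The commutation theorem for tensor products over von Neumann algebras'', J.~Funct.~Anal.~{\bf 165}, 293--346 (1999).
\bibitem{Tak} Takesaki, M., {\em Theory of Operator Algebras, Volumes I--III} (Springer, Berlin, 1979 and 2003).
\bibitem{Wie} Wiersma, M., ``Weak* tensor products for von Neumann algebras'', arXiv:1506.01671 (2015).
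\end{thebibliography}
\end{document}
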